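\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\mathbb D}
\newcommand{\rr}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[From $W_pI$ to $W_pH$]{Transportation-information inequalities
imply transportation-entropy inequalities: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillin, L\'eonard, Wang and Wu showed that on a Riemannian manifold the
transportation-information inequality $W_pI(C)$ implies the
transportation-entropy inequality $W_pH(C)$, for $p=1$ and $p=2$. We give
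one short proof for all $p\in[1,2]$, with the same constant and under the
same assumptions. It consists in minimizing the entropy plus a multiple of
the distance to a given measure. It needs no Kantorovich duality, no
Hamilton--Jacobi equation, no heat flow and no tensorization. General rate
functions are handled in the same way.
\end{abstract}

\maketitle

\noindent{\bf keywords:} Wasserstein distance; relative entropy; Fisher
information; transportation inequality; variational method.

\section{Introduction}

Let $\XX$ be a connected complete Riemannian manifold without boundary,
with distance $d$ and volume $dx$, and let $\mu=e^{-V}dx/Z$ be a
probability measure with $V\in C^1(\XX)$. Write $(\EE,\dd(\EE))$ for the
closure in $L^2(\mu)$ of the form $\EE(g,g)=\int|\nabla g|^2d\mu$,
$g\in C_0^\infty(\XX)$, and $\MM_1(\XX)$ for the set of probability
measures on $\XX$, with the weak topology. Three quantities, all with
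values in $[0,+\infty]$, will be compared.

\begin{description}
\item[(i)] {\bf Wasserstein distance of order $p\ge1$}:
$$
W_p(\nu,\mu):=\inf_\pi\Big(\iint d^p(x,y)\,\pi(dx,dy)\Big)^{1/p},
$$
where $\pi$ runs over the couplings of $\nu$ and $\mu$.

\item[(ii)] {\bf Relative entropy}: $H(\nu|\mu):=\int f\log f\,d\mu$ if
$\nu=f\mu$, and $+\infty$ if $\nu$ has no density.

\item[(iii)] {\bf Fisher information}: $I(\nu|\mu):=\EE(\sqrt f,\sqrt f)$
if $\nu=f\mu$ with $\sqrt f\in\dd(\EE)$, and $+\infty$ in all other cases.
\end{description}

Let $C>0$. The transportation-entropy inequality
\begin{equation}
W_p(\nu,\mu)^2\le 2C\,H(\nu|\mu),\qquad\forall\nu\in\MM_1(\XX),
\tag{$W_pH(C)$}
\end{equation}
goes back to Marton \cite{Mar96} and Talagrand \cite{Tal96}, and expresses
the concentration of $\mu$. Guillin--L\'eonard--Wu--Yao \cite{GLWY} showed
that the deviations of time averages of the associated Markov process are
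governed by its analogue
\begin{equation}
W_p(\nu,\mu)^2\le 4C^2I(\nu|\mu),\qquad\forall\nu\in\MM_1(\XX).
\tag{$W_pI(C)$}
\end{equation}
The two are linked by the following result of Guillin--L\'eonard--Wang--Wu,
which is the one we reprove.

\begin{thm}[{\cite[Theorems 2.1 and 2.4]{GLWW}}]\label{thm-GLWW}
For $p=1$ and for $p=2$, $W_pI(C)$ implies $W_pH(C)$.
\end{thm}

In \cite{GLWW} the two cases have separate proofs, both based on
Kantorovich duality and on the dual criteria of Bobkov--G\"otze
\cite{BG99}. For $p=1$ a Laplace transform is differentiated, as in
Herbst's argument. For $p=2$ the differentiation is performed along the
Hamilton--Jacobi semigroup, following Bobkov--Gentil--Ledoux \cite{BGL01}.

The other routes to $W_2H$ were developed to derive it from the
log-Sobolev inequality. Otto--Villani \cite{OV00} and Gigli--Ledoux
\cite{GL13} use the heat flow, its entropy dissipation and a bound on its
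speed in $W_2$. Gozlan \cite{Goz09} passes through product spaces and
dimension-free concentration; see Lacker--Yeung \cite{LY} for the
counterpart for $W_2I$. Closest to this note is the variational method of
Fontbona--Gozlan--Jabir \cite{FGJ}, who minimize functionals such as
$\sqrt{aH(\cdot|\mu)}-W_2(\cdot,\mu)$. Because of the minus sign, the
existence of a minimizer is delicate on unbounded spaces, and their
first-order condition is written with Kantorovich potentials.

Here the distance comes with a plus sign, and it is measured from $\nu$.
For $\lambda>0$ we take a minimizer $\nu_\lambda$ of
$H(\cdot|\mu)+\lambda W_p(\cdot,\nu)$. Its existence is immediate, and with
no inequality assumed on $\mu$ it satisfies
$$
I(\nu_\lambda|\mu)\le\frac{\lambda^2}4,\qquad
\int_0^\infty W_p(\nu_\lambda,\nu)\,d\lambda\le H(\nu|\mu).
$$
Under $W_pI(C)$ the first bound puts $\nu_\lambda$ within distance
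$C\lambda$ of $\mu$, and the second then gives $W_pH(C)$.

\begin{remarks}
The ingredients are classical, and only their combination into this proof
is claimed here. Adding $\lambda$ times a distance to a function is the
device of Ekeland's principle \cite{Eke74}. It is used by
Az\'e--Corvellec \cite{AC04} and Corvellec--Motreanu \cite{CM08} to turn
lower bounds on the slope of a function into growth estimates. For slope
and growth inequalities in Wasserstein space, see Blanchet--Bolte
\cite{BB18}, Hauer--Maz\'on \cite{HM19} and Dom\'inguez
Corella--Villegas-Acu\~na \cite{DV26}. Differentiating the minimum with
respect to the parameter is De Giorgi's idea of variational interpolation
\cite[Chapter 3]{AGS}. Varying a minimizer along a vector field comes from
Jordan--Kinderlehrer--Otto \cite{JKO}, and the resulting bound on the
Fisher information is the easy half of the computation of the slope of the
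entropy \cite[Chapter 10]{AGS}. The use of the Riesz theorem in that bound
is as in Huber \cite[Chapter 4]{Hub81}. Every step we take from these works
is proved below.
\end{remarks}

The rest of the note treats two points.
\begin{description}
\item[(i)] In \S2.1 we prove Theorem \ref{thm-GLWW}, for every
$p\in[1,2]$.
\item[(ii)] In \S2.2 we obtain the version with a general rate function
$\alpha$, given for $p=1$ in \cite[Proposition 2.3]{GLWW}, and the
concentration inequality that goes with it.
\end{description}

\section{From $W_pI$ to $W_pH$ on a Riemannian manifold}

Besides calculus and the Riesz representation theorem, we need three
textbook facts.
\begin{itemize}
\item[(F1)] On $\MM_1(\XX)$, $W_p$ satisfies the triangle inequality and is
lower semicontinuous \cite[Chapter 6]{Vil09}.
\item[(F2)] The sets $\{H(\cdot|\mu)\le a\}$, $a<+\infty$, are compact
\cite[Lemma 6.2.12]{DZ98}.
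\item[(F3)] If $g$ and its distributional gradient are in $L^2(\mu)$, then
$g\in\dd(\EE)$ and $\EE(g,g)=\int|\nabla g|^2d\mu$. (Multiply $g$ by
$(1-d(x_0,\cdot)/n)_+$, which has compact support by completeness, and
mollify in charts.)
\end{itemize}

\subsection{$W_pI(C)\implies W_pH(C)$}

\begin{thm}\label{thm21}
Let $1\le p\le2$. If $\mu$ satisfies $W_pI(C)$, then
$$
W_p(\nu,\mu)^2\le2C\,H(\nu|\mu),\qquad\forall\nu\in\MM_1(\XX).
$$
\end{thm}

The hypothesis $W_pI(C)$ plays no role in the following lemma.

\begin{lem}\label{lem22}
Let $1\le p\le2$ and $H(\nu|\mu)<+\infty$. For each $\lambda>0$ the infimum
$$
m(\lambda):=\inf_{\rho\in\MM_1(\XX)}
\big\{H(\rho|\mu)+\lambda W_p(\rho,\nu)\big\}
$$
is attained at some $\nu_\lambda$, and
$$
{\rm(a)}\quad\int_0^\infty W_p(\nu_\lambda,\nu)\,d\lambda\le H(\nu|\mu),
\qquad\qquad
{\rm(b)}\quad I(\nu_\lambda|\mu)\le\frac{\lambda^2}4.
$$
\end{lem}

\begin{proof}
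The choice $\rho=\nu$ gives $0\le m(\lambda)\le H(\nu|\mu)$. By (F1) and
(F2) the functional has compact sublevel sets, so a minimizer $\nu_\lambda$
exists. Both $H(\nu_\lambda|\mu)$ and $W_p(\nu_\lambda,\nu)$ are finite.

\smallskip
(a) The function $m$ is concave and non-decreasing, as an infimum of
non-decreasing affine functions. The line
$s\mapsto H(\nu_\lambda|\mu)+sW_p(\nu_\lambda,\nu)$ lies above it and
touches it at $s=\lambda$. Hence $m'(\lambda)=W_p(\nu_\lambda,\nu)$ for
almost every $\lambda$, and $\int_0^\infty m'\le H(\nu|\mu)$.

\smallskip
(b) Write $\rho=\nu_\lambda=f\mu$. Let $\xi$ be a $C^1$ vector field with
compact support, $(\phi_t)$ its flow, and $\rho_t=f_t\mu$ the image of
$\rho$ under $\phi_t$. Put $\dv_\mu\xi:=e^V\dv(e^{-V}\xi)$. By Liouville's
formula for the Jacobian of a flow,
$$
f_t\circ\phi_t=f/J_t,\qquad\text{where}\quad
\log J_t=\int_0^t(\dv_\mu\xi)\circ\phi_s\,ds.
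$$
Therefore $H(\rho|\mu)-H(\rho_t|\mu)=\int\log J_t\,d\rho$. By minimality
and the triangle inequality, this difference is at most
$\lambda W_p(\rho_t,\rho)$. Using the coupling $(x,\phi_t(x))$ and
$p\le2$, we get for $t>0$
$$
\int\log J_t\,d\rho\le\lambda W_p(\rho_t,\rho)
\le\lambda\,\Big\|\int_0^t|\xi|\circ\phi_s\,ds\Big\|_{L^2(\rho)}.
$$
Divide by $t$ and let $t\downarrow0$. Bounded convergence gives
\begin{equation}\label{ibp}
\int\dv_\mu\xi\,d\rho\le\lambda\|\xi\|_{L^2(\rho)}.
\end{equation}
Since \eqref{ibp} holds for $\pm\xi$, the Riesz theorem provides a vector
field $b$ with $\|b\|_{L^2(\rho)}\le\lambda$ such that the left side equals
$-\int\langle b,\xi\rangle\,d\rho$ for every $\xi$. Taking $\xi=e^V\eta$,
with $\eta$ smooth and compactly supported, we obtain
$$
\int f\dv\eta\,dx=-\int\langle fb,\eta\rangle\,dx.
$$
Thus $f\in W^{1,1}_{\rm loc}$ and $\nabla f=fb$. By the chain rule
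$\nabla\sqrt{f+\vep}=fb/(2\sqrt{f+\vep})$, which tends to $\sqrt f\,b/2$ in
$L^2(\mu)$ as $\vep\downarrow0$. So $\nabla\sqrt f=\sqrt f\,b/2$, and (F3)
yields $I(\rho|\mu)=\frac14\|b\|_{L^2(\rho)}^2\le\lambda^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm21}]
We may assume $H(\nu|\mu)<+\infty$. By $W_pI(C)$ and (b),
$W_p(\nu_\lambda,\mu)\le C\lambda$. By the triangle inequality,
$w:=W_p(\nu,\mu)$ is then finite and $W_p(\nu_\lambda,\nu)\ge w-C\lambda$.
Now (a) gives
\[
H(\nu|\mu)\ge\int_0^{w/C}(w-C\lambda)\,d\lambda=\frac{w^2}{2C}.\qedhere
\]
\end{proof}

No step of this argument can be improved, as the Gaussian case shows.

\begin{example}
Let $\mu=\NN(0,\sigma^2)$ on $\rr$, which satisfies $W_pI(\sigma^2)$ for
$1\le p\le2$ \cite{GLWY}, and let $\nu=\NN(a,\sigma^2)$ with $a>0$. A
measure $\rho$ of mean $c$ has $H(\rho|\mu)\ge c^2/(2\sigma^2)$ and
$W_p(\rho,\nu)\ge|a-c|$, with equality for $\rho=\NN(c,\sigma^2)$. Hence
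$\nu_\lambda=\NN(\min\{a,\sigma^2\lambda\},\sigma^2)$. There is equality in
(a), in (b) for $\lambda\le a/\sigma^2$, and in Theorem \ref{thm21}.
\end{example}

\subsection{$\alpha$-$W_pI\implies\tilde\alpha$-$W_pH$}

Only the last integration changes when the square is replaced by another
rate function. Convexity of that function is not needed.

\begin{prop}\label{prop24}
Let $1\le p\le2$ and let $\alpha:[0,+\infty]\to[0,+\infty]$ be
non-decreasing. Suppose that $\alpha(W_p(\nu,\mu))\le I(\nu|\mu)$ for all
$\nu\in\MM_1(\XX)$. Then, with
$\tilde\alpha(r):=2\int_0^r\sqrt{\alpha(s)}\,ds$,
\begin{equation}\label{alphaH}
\tilde\alpha(W_p(\nu,\mu))\le H(\nu|\mu),\qquad\forall\nu\in\MM_1(\XX).
\end{equation}
If $\tilde\alpha\not\equiv0$, every $1$-Lipschitz function $g$ is
$\mu$-integrable and satisfies
$$
\mu\big(g>\mu(g)+r\big)\le e^{-\tilde\alpha(r)},\qquad\forall r>0.
$$
\end{prop}

\begin{proof}
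Let $H(\nu|\mu)<+\infty$, $w:=W_p(\nu,\mu)$ and
$S_\lambda:=\{s\in(0,w):\lambda<2\sqrt{\alpha(s)}\}$. For
$s\in S_\lambda$, the hypothesis and (b) give
$\alpha(W_p(\nu_\lambda,\mu))\le\lambda^2/4<\alpha(s)$, so that
$$
W_p(\nu_\lambda,\mu)<s<w\le W_p(\nu_\lambda,\mu)+W_p(\nu_\lambda,\nu).
$$
The length $|S_\lambda|$ is thus at most $W_p(\nu_\lambda,\nu)$. By
Tonelli's theorem and (a),
$$
\tilde\alpha(w)=\int_0^\infty|S_\lambda|\,d\lambda\le H(\nu|\mu).
$$

The last assertion is Marton's argument \cite{Mar96}. For $\mu(A)>0$, the
conditional measure $\nu=\mu(\cdot\,|A)$ has entropy $-\log\mu(A)$. If
$\tilde\alpha\not\equiv0$, then $\tilde\alpha(+\infty)=+\infty$, and
\eqref{alphaH} with $A$ a ball shows that $\mu$ has a finite first moment.
Now take $A=\{g>\mu(g)+r\}$, unless this set is negligible. Then
$W_p(\nu,\mu)\ge\nu(g)-\mu(g)\ge r$, and \eqref{alphaH} gives
$\tilde\alpha(r)\le-\log\mu(A)$.
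\end{proof}

\begin{remarks}
Lemma \ref{lem22} also gives the theorem of Otto--Villani \cite{OV00}.
Suppose that $H(\cdot|\mu)\le2C\,I(\cdot|\mu)$, and take $p=2$ and
$H(\nu|\mu)<+\infty$. By (b), $H(\nu_\lambda|\mu)\le C\lambda^2/2$. The
function $m$ is locally Lipschitz on $(0,+\infty)$, and almost everywhere
$(m(\lambda)/\lambda)'=-H(\nu_\lambda|\mu)/\lambda^2\ge-C/2$. Hence, for
$0<\vep<\lambda$,
$$
W_2(\nu_\vep,\nu)\le\frac{m(\vep)}\vep
\le\frac{m(\lambda)}\lambda+\frac{C\lambda}2
\le\frac{H(\nu|\mu)}\lambda+\frac{C\lambda}2.
$$
As $\vep\downarrow0$ we have $H(\nu_\vep|\mu)\to0$, so $\nu_\vep\to\mu$. By
(F1) the same bound holds for $W_2(\mu,\nu)$, and optimizing in $\lambda$
gives $W_2H(C)$.
\end{remarks}

\end{document}
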